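\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lemma]{Example}

\newcommand{\zero}{\mathbf 0}
\newcommand{\uno}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\cA}{\mathcal A}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ii{\mathrm{i}}

\begin{document}

\title{Perfect $(s,r)$-state transfer in association schemes\\ and distance-biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum walk has perfect $(s,r)$-state transfer if it carries a state $\be_a+s\be_b$ to a different state, proportional to $\be_c+r\be_d$, where $s$ and $r$ are nonzero complex numbers. Kirkland, Monterde and Plosker introduced this notion, gave characterizations for complete and complete bipartite graphs, and observed that the transfer can increase entanglement.

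We classify perfect $(s,r)$-state transfer, for all complex $s$ and $r$, in every symmetric association scheme and in a wider family of coherent configurations. This covers all distance-regular graphs, all Cayley graphs of abelian groups, and all distance-biregular graphs other than stars. For distance-regular and distance-biregular graphs we obtain explicit eigenvalue criteria, relative to both the adjacency and the Laplacian matrix. We also give an obstruction to changes of entanglement that applies to every graph, and determine exactly how such changes arise in vertex-transitive graphs. Our examples include two infinite families in which $s$ is neither real nor purely imaginary, one of which is missing from the earlier list for complete bipartite graphs.

\medskip
\noindent\textbf{Keywords:} quantum walk, perfect state transfer, $s$-pair state, association scheme, distance-regular graph, distance-biregular graph

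\noindent\textbf{MSC2010 Classification:} 05C50; 05E30; 81P45; 15A18
\end{abstract}

\section{Introduction}

A single excitation in a spin network evolves according to the matrix $U(t)=e^{\ii tH}$, where $H$ is usually the adjacency matrix $A$ or the Laplacian matrix $L$ of the underlying graph. Bose \cite{Bos03} proposed using this evolution to move quantum information, and Christandl et al.\ \cite{CDEL04} found networks with perfect state transfer (PST) between distant vertices. Such networks are scarce: only finitely many connected graphs of a given maximum valency have adjacency PST between vertices \cite{God12}.

This scarcity led to the study of states supported on two vertices. Chen and Godsil \cite{CG20} treated $\be_a\pm\be_b$, and Cao and Wan \cite{CW22} studied edge states in abelian Cayley graphs. Kim et al.\ \cite{KMA24} considered PST from $\be_a+s\be_b$ to $\be_c+s\be_d$ with $s$ real. They characterized it in complete graphs, cycles, and antipodal distance-regular graphs that have vertex PST. Monterde and Pal \cite{MP25} did the same for strongly regular graphs, and for graphs in association schemes that have vertex PST. General real states are treated in \cite{GKM25}.

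Kirkland, Monterde and Plosker \cite{KMP26} allowed the two coefficients to be different and complex, and called the resulting notion \emph{perfect $(s,r)$-state transfer}. Their main results are lists of its occurrences in complete graphs and complete bipartite graphs \cite[Proposition 3.2, Theorems 3.3 and 3.4]{KMP26}, obtained from closed formulas for $U(t)$. They showed that the degree of entanglement may change, and asked for more examples in which $s$ is neither real nor purely imaginary. A complex state involved in PST need not be periodic \cite[Example 2.1]{KMP26}, so the usual starting point for real states is not available.

Complete graphs are the distance-regular graphs of diameter one, and complete bipartite graphs are the distance-biregular graphs of diameter two. In this paper we remove the restriction on the diameter, as part of a more general classification. Theorems~\ref{thm:same} and~\ref{thm:cross} determine every perfect $(s,r)$-state transfer in a family of coherent configurations that contains all symmetric association schemes. We assume nothing about $s$, $r$ or vertex PST. In most cases the state is moved by a permutation, up to phases. The other cases are built from the walks on $K_2$, $K_3$, $C_4$ and $K_4$. Stars are the only graphs in the lists of \cite{KMP26} that fall outside this classification.

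Our proofs start from the fact that, in a coherent algebra, one instance of transfer forces many others. This idea was used for vertex PST by Godsil \cite{God11} and by Coutinho, Godsil, Guo and Vanhove \cite{CGGV15}, and for fractional revival by Chan et al.\ \cite{CCT20}. We combine it with the preservation of inner products, which controls how the supports of the output states overlap. The resulting dichotomy between stars and triangles is the one familiar from Whitney's theorem on line graphs \cite{Whi32}. Constructions of transfer from fractional revival and from quotient graphs already appear in \cite{KMA24,KMP26}; the substance of our theorems is that the lists are complete.

Section~\ref{sec:back} sets up notation and proves the basic lemma. Section~\ref{sec:main} contains the classification, followed by a result on entanglement in arbitrary graphs. Section~\ref{sec:drg} derives eigenvalue criteria for distance-regular and distance-biregular graphs. Section~\ref{sec:ex} gives examples, including a family that should be added to \cite[Theorem 3.4]{KMP26}, and Section~\ref{sec:concl} lists open problems.

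Following \cite{KMP26}, a $*$ marks a case that preserves the degree of entanglement, and a $\dagger$ marks one that may change it.

\section{Mathematical background}\label{sec:back}

Let $X$ be a connected graph with vertex set $V$ and real symmetric Hamiltonian $H$. Fix $\tau>0$ and put $U=U(\tau)$. For $K\subseteq V$, we write $\uno_K$ for the characteristic vector of $K$ and $\C^K$ for the space of vectors supported on $K$. We do not normalize states. Throughout, $\bu=\be_a+s\be_b$ with $a\ne b$ and $s\in\C\setminus\{0\}$, and $\bmu=U\bu$. We want to know when $\bmu$ has exactly two nonzero entries, that is, when
\begin{equation}\label{eq:two}
\bmu=\alpha\be_c+\beta\be_d,\qquad c\ne d,\quad \alpha\beta\ne0.
\end{equation}
Suppose \eqref{eq:two} holds. If $\bmu$ is a multiple of $\bu$, then $\bu$ is \emph{periodic}. Otherwise there is \emph{perfect $(s,r)$-state transfer} from $\bu$ to $\bmu$, with $r=\beta/\alpha$. The \emph{degree of entanglement} of $\bu$ is $m(s)=\min\{|s|,|s|^{-1}\}$. Since $|\alpha|^2+|\beta|^2=1+|s|^2$, the conditions
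\[
m(r)=m(s),\qquad \{|\alpha|,|\beta|\}=\{1,|s|\},\qquad |\alpha\beta|=|s|
\]
are equivalent.

A \emph{coherent configuration} is a partition of $V\times V$ into \emph{classes}, identified with $01$-matrices, whose span $\cA$ contains $I$ and is closed under transposition and multiplication. For a class $T$, let $T(x)=\{w:(w,x)\in T\}$, so that $T\be_x=\uno_{T(x)}$. Closure under multiplication means that $|T(x)\cap T'(y)|$ depends only on $T$, $T'$ and the class of $(y,x)$. The diagonal classes partition $V$ into \emph{fibres}. Every class $T$ lies in a product of two fibres, and the nonempty sets $T(x)$ have a common size, the \emph{valency} of $T$. Two matrices in $\cA$ that agree on $\be_x$ also agree on $\C^F$, where $F$ is the fibre of $x$. We then say that they are equal \emph{on $F$}.

We assume that $H\in\cA$, so that $U\in\cA$. For $H\in\{A,L\}$ this can always be arranged, for instance by taking the classes to be the orbits of the automorphism group on $V\times V$.

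Let $R$ be the class with $b\in R(a)$. For $y\in R(x)$, the nonempty sets $T(x)\cap T'(y)$ are the \emph{cells} of $(x,y)$. They partition $V$, and their sizes do not depend on the pair. If $M=\sum_T f_TT$, then $M(\be_x+s\be_y)$ takes the value $f_T+sf_{T'}$ on the cell $T(x)\cap T'(y)$. In particular, for $M\in\cA$,
\begin{equation}\label{eq:prop}
M\bu=\zero\quad\Longrightarrow\quad M(\be_x+s\be_y)=\zero\ \text{ whenever } y\in R(x).
\end{equation}
Put $\bmu(x,y)=U(\be_x+s\be_y)$. As $U$ is unitary, the vectors $\bmu(a,y)$ with $y\in R(a)$ are distinct, and
\begin{equation}\label{eq:ip}
\bmu(a,y)^*\bmu(a,y')=1\qquad\text{for distinct } y,y'\in R(a).
\end{equation}
Whenever \eqref{eq:two} holds, $S$ and $S'$ denote the classes with $c\in S(a)$ and $d\in S'(a)$.

\begin{lemma}\label{lem:basic}
In any coherent configuration, \eqref{eq:two} implies the following.
\begin{enumerate}
\item If $y\in R(x)$, then $\bmu(x,y)=\alpha\be_{c'}+\beta\be_{d'}$ for some distinct $c'\in S(x)$ and $d'\in S'(x)$.
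\item For $\lambda\in\C$, the number of $y\in R(a)$ with $\bmu(a,y)_w=\lambda$ depends only on $\lambda$ and the class of $(w,a)$.
\item Suppose $|R(a)|\ge2$ and $S\ne S'$. Then, after interchanging the names of $c$ and $d$ if necessary, $S$ has valency one and $|\alpha|=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement 1 follows from the description of $\bmu(x,y)$ by cells. For 2, the entry $\bmu(a,y)_w$ is determined by the classes of $(w,a)$ and $(w,y)$. The number of $y\in R(a)$ with $(w,y)\in T$ is $|R(a)\cap T^\top(w)|$, which depends only on $T$ and the class of $(w,a)$.

For 3, view the supports of the vectors $\bmu(a,y)$ as edges between the disjoint sets $S(a)$ and $S'(a)$. These edges are distinct, and they intersect pairwise by \eqref{eq:ip}. They cannot form a triangle, so they have a common vertex, which we may take to be $c$. Then \eqref{eq:ip} gives $|\alpha|=1$. By 2, the vector $\bmu$ equals $\alpha$ on all of $S(a)$, so $S(a)=\{c\}$.
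\end{proof}

The roles of $a$ and $b$ can be exchanged by replacing $\bu$ with $\be_b+s^{-1}\be_a$ and $R$ with $R^\top$.

We call a coherent configuration \emph{admissible} if every class inside a fibre is symmetric and every class between distinct fibres has valency at least two. The admissible configurations with one fibre are the \emph{symmetric association schemes}. These accommodate all distance-regular graphs and all Cayley graphs of abelian groups. Several such schemes on disjoint sets $V_i$ with $|V_i|\ge2$, together with the classes $V_i\times V_j$ for $i\neq j$, also form an admissible configuration. This accommodates joins of such graphs, including complete multipartite graphs with no part of size one. Distance-biregular graphs are treated in Lemma~\ref{lem:dbrg}.

For a fibre $F$ of an admissible configuration, let $G_F$ be the set of classes of valency one inside $F$. The matrices of $\cA$ supported on $F\times F$ are symmetric and closed under multiplication, so they commute. Each $P\in G_F$ is a permutation of $F$, written $x\mapsto Px$, and is either the identity or an involution without fixed points. If $T$ is a class and $TP\ne0$, then $TP$ is a union of classes, and it is a single class because $T=(TP)P$. Hence $G_F$ is an elementary abelian $2$-group.

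\section{Perfect $(s,r)$-state transfer}\label{sec:main}

The results in this section use only that $U$ is a unitary matrix in $\cA$. They therefore apply to weighted Hamiltonians in $\cA$ as well as to $A$ and $L$.

\subsection{Vertices in the same fibre}

Let $a$ and $b$ lie in a fibre $F$ of an admissible configuration. Then $R$ is a regular graph on $F$. Let $\kappa$ be its valency, and let $K$ be the vertex set of its component containing $a$ and $b$. In this subsection, equations between matrices are equations on $F$, and $\phi$ and $\psi$ are real numbers.

\begin{theorem}\label{thm:same}
The vector $\bmu=U\bu$ has exactly two nonzero entries if and only if one of the following conditions holds for some $P\in G_F$ and some $\gamma\in\C$ with $|\gamma|=1$.
\begin{enumerate}
\item $*$ $U=\gamma P$, $s$ is arbitrary, and $\bmu=\gamma P\bu$.
\item $*$ $s=\pm1$, $(U-\gamma P)(\kappa I+sR)=0$, and $\bmu=\gamma P\bu$.
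\item $R$ is a perfect matching, and one of the conditions below holds.
\begin{enumerate}
\item $\dagger$ $U=\gamma Pe^{\ii\phi R}$ with $\sin2\phi\ne0$, $s\notin\{\ii\cot\phi,-\ii\tan\phi\}$, and
\[
\bmu=\gamma P\big((\cos\phi+\ii s\sin\phi)\be_a+(\ii\sin\phi+s\cos\phi)\be_b\big).
\]
\item $\dagger$ $U=\gamma Pe^{\ii\psi Q}e^{\ii\phi R}$ with $Q\in G_F\setminus\{I,R\}$ and $\sin2\phi\sin2\psi\ne0$, $s=-\ii\tan\phi$, and
\[
\bmu=\gamma\sec\phi\,P(\cos\psi\,\be_a+\ii\sin\psi\,\be_{Qa}).
\]
\item $*$ $s=1$, $U(I+R)=\gamma S$ for a class $S$ of valency two, and $\bmu=\gamma S\be_a$.
\end{enumerate}
\item $*$ The components of $R$ are triangles, and $U=\gamma P\big(I+\frac{z-1}{3}(I+R)\big)$ with $|z|=1$ and $z\ne1$. Moreover, either $s=\frac{2+z}{1-z}$ and $\bmu=\gamma P(\bu-\uno_K)$, or $s=\frac{1-z}{2+z}$ and $\bmu=\gamma P(\bu-s\uno_K)$.
\item $*$ The components of $R$ are $4$-cycles, $U=\gamma Pe^{\ii\phi R}$ with $\sin2\phi\ne0$, $s=-\ii\tan\phi$, and $\bmu=\gamma P(\be_a-s\be_{b'})$, where $R(a)=\{b,b'\}$.
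\item $*$ The components of $R$ are copies of $K_4$, $U=\frac{\gamma}{2}P(R-I)$, $s=1$, and $\bmu=\gamma P(\uno_K-\bu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $s=\pm1$ we have
\[
\kappa I+sR=\frac12\sum_{x\in F}\sum_{y\in R(x)}(\be_x+s\be_y)(\be_x+s\be_y)^\top .
\]
So, by \eqref{eq:prop}, the matrix equation in 2 is equivalent to $U\bu=\gamma P\bu$. In the other conditions, the stated value of $\bmu$ follows by multiplication. For 5 we use
\begin{equation}\label{eq:c4}
e^{\ii\phi R}=\frac{1}{1-s^2}\,(I-sR+s^2T),\qquad s=-\ii\tan\phi,
\end{equation}
where $T$ exchanges opposite vertices in each $4$-cycle. The mark in 4 is justified by $|1+2z|=|2+z|$. Thus each condition is sufficient.

Now assume \eqref{eq:two}. We begin with four observations.
\begin{itemize}
\item[(A)] If $T(a)=\{w\}$ for a class $T$, then $T\in G_F$ by admissibility. In particular, if the entry of $U\be_a$ at $w$ occurs only once in that vector, then $w=Pa$ for some $P\in G_F$.
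\item[(B)] If $\kappa=1$, then $T(b)=(TR)(a)$ for every class $T$, so the cells of $(a,b)$ are the nonempty sets $T(a)$. If also $S\ne S'$, then $S,S'\in G_F$, because the support of $\bmu$ is a union of cells.
\item[(C)] As $R$ is symmetric, $|T(a)\cap T'(b)|=|T'(a)\cap T(b)|$. Choose an involution $w\mapsto\tilde w$ of $V$ that exchanges these two cells when $T\ne T'$ and fixes them pointwise when $T=T'$. It exchanges the vectors $U\be_a$ and $U\be_b$, so
\[
\bmu(b,a)=\alpha\be_{\tilde c}+\beta\be_{\tilde d}.
\]
It also sends $Pa$ to $Pb$ for each $P\in G_F$.
\item[(D)] If $S\ne S'$, then by (A), (B) and Lemma~\ref{lem:basic}(3) we may assume that $c=Pa$ and $\tilde c=Pb$ with $P\in G_F$. If $S=S'$, then $\tilde c\ne d$. Indeed, $\tilde c\in S(a)$ gives $c\in S(a)\cap S(b)$, and so $\tilde c=c$.
\end{itemize}

\noindent\textbf{Case 1.} Let $s=\pm1$. Then $\bmu(b,a)=s\bmu$, so the involution preserves $\{c,d\}$. If $S\ne S'$, then (D) gives $c=Pa$, $d=Pb$ and $\beta=s\alpha$, and 2 holds.

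Suppose $S=S'$. By (D), both $c$ and $d$ are fixed. Hence $s=1$, the cell $S(a)\cap S(b)$ equals $\{c,d\}$, and $\alpha=\beta=:\gamma$ has modulus one. By Lemma~\ref{lem:basic}(1,2), the supports of the vectors $\bmu(a,y)$ are the $\kappa$ edges of a regular simple graph with vertex set $S(a)$. These edges intersect pairwise, so the graph is a single edge or a triangle. A single edge gives 3c.

For a triangle we have $\kappa=3$, and for each $x\in F$ the supports of the vectors $\bmu(x,y)$ are the three $2$-subsets of $S(x)$. Write $S(a)=\{c,d,v\}$ and $S(b)=\{c,d,w\}$, where $v\ne w$. Choose $y\in R(a)\setminus\{b\}$ and $y'\in R(b)\setminus\{a\}$ with
\[
\bmu(a,y)=\gamma(\be_c+\be_v),\qquad \bmu(b,y')=\gamma(\be_c+\be_w).
\]
These vectors are not orthogonal, so $y=y'$. Using $d$ in place of $c$ gives a second common neighbour of $a$ and $b$. Thus every edge of the cubic graph $R$ lies in two triangles, and the components of $R$ are copies of $K_4$. Moreover,
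\[
2U\be_a=\bmu(a,b)+\bmu(a,y)-\bmu(b,y)=\gamma(S\be_a-\be_w).
\]
By (A), $w=Pa$ for some $P\in G_F$. As $Pa$ lies in both $S(b)$ and $(PR)(b)$, we get $S=PR$. This proves 6.

\medskip
\noindent\textbf{Case 2.} Let $s\ne\pm1$. Computing $\bmu-s\bmu(b,a)$ gives
\begin{equation}\label{eq:col}
(1-s^2)U\be_a=\alpha(\be_c-s\be_{\tilde c})+\beta(\be_d-s\be_{\tilde d}).
\end{equation}
Since $\bmu(b,a)\ne\bmu$, the involution does not fix both $c$ and $d$. This leaves three subcases.
\begin{itemize}
\item Let $\tilde c=d$. By (D) and \eqref{eq:col}, $U\be_a$ is supported on $\{Pa,Pb\}$. If $\kappa\ge2$, then $(PR)(a)$ contains $Pb$ and a vertex outside $\{Pa,Pb\}$. As $U\be_a$ is constant on $(PR)(a)$, it vanishes at $Pb$, and 1 holds. If $\kappa=1$, then $U=P(f_0I+f_1R)$, and unitarity gives $U=\gamma Pe^{\ii\phi R}$. This is 1 when $\sin2\phi=0$, and 3a otherwise.

\item Let exactly one of $c$ and $d$ be fixed, say $d$. Then $\{d\}$ is a cell. If $\kappa=1$, then (A) and (B) give $d=Pa$ and $\tilde d=Pb\ne d$, a contradiction. So $\kappa\ge2$. By \eqref{eq:col} and (C), the vectors $U\be_a$ and $U\be_b$ have the same support $\Sigma=\{c,\tilde c,d\}$. Cell sizes do not depend on the pair, so $U\be_x$ and $U\be_y$ have equal supports for every edge $xy$ of $R$. Hence $U$ maps $\C^K$ into $\C^\Sigma$. It follows that $|K|\le3$, and the components of $R$ are triangles.

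As $\alpha\ne-s\alpha$, one of the three nonzero entries in \eqref{eq:col} occurs only once. By (A), some $P\in G_F$ has a nonzero coefficient in $U$, and so $\Sigma=PK$. Thus $U=P(f_0I+f_1R)$ with $f_1\ne0$, and unitarity gives the form in 4. Now $\bmu=\gamma P(\bu+t\uno_K)$, where $t=\frac13(z-1)(1+s)\ne0$. This vector has two nonzero entries only if $t=-1$ or $t=-s$, which proves 4.

\item Let $c,d,\tilde c,\tilde d$ be distinct. Then $s+\bar s=\bmu^*\bmu(b,a)=0$, so $s=-\ii\tan\phi$ with $\sin2\phi\ne0$.

Suppose $S=S'$. Since $U\be_a$ is constant on $S(a)$, equation \eqref{eq:col} gives $\alpha=\beta$ and $S(a)=\{c,d\}$. Then $\bmu(a,y)=\alpha S\be_a$ for all $y\in R(a)$, so $\kappa=1$ and $U(I+sR)=\alpha S$. Hence $|\alpha|^2S^\top S=(1+|s|^2)I$, and the sets $S(x)$ are pairwise disjoint. So $S^\top$ has valency one while $S$ has valency two, contrary to admissibility.

Thus $S\ne S'$, and we take $c=Pa$. If $\kappa=1$, then (B) gives $d=PQa$ with $Q\in G_F\setminus\{I,R\}$. So $U(I+sR)=P(\alpha I+\beta Q)$. Since $I+sR=\sec\phi\,e^{-\ii\phi R}$, the matrix $\cos\phi\,(\alpha I+\beta Q)$ is unitary, and therefore equals $\gamma e^{\ii\psi Q}$. This proves 3b.

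Finally, let $\kappa\ge2$. The vectors $\bmu(a,y)$ are distinct and all have the entry $\alpha$ at $c$, so $|S'(a)|\ge\kappa$. The vector \eqref{eq:col} equals $\beta$ on $S'(a)$ and $-s\beta$ at $\tilde d$, and $c\notin S'(a)$. Hence $S'(a)=\{\tilde c,d\}$. It follows that $\kappa=2$, $\beta=-s\alpha$, $S'=PR$ and $d=Pb'$, where $R(a)=\{b,b'\}$. The entry $s^2\alpha$ at $\tilde d$ occurs only once in \eqref{eq:col}. So $\tilde d=PTa$ and $d=PTb$ for some $T\in G_F\setminus\{I\}$. Thus $Tb=b'$, which gives $TR=R$. The vertices $x$ and $Tx$ therefore have the same two neighbours in $R$, so the components of $R$ are $4$-cycles. Comparing \eqref{eq:col} with \eqref{eq:c4} yields $U=\alpha Pe^{\ii\phi R}$, which proves 5.\qedhere
\end{itemize}
\end{proof}

The classes of an association scheme are simultaneously diagonalizable. In that setting, each matrix equation in Theorem~\ref{thm:same} simply prescribes the phases $e^{\ii\tau\theta}$ on certain eigenspaces. The theorem also explains why general complex coefficients are scarce. If $s$ is neither real nor purely imaginary, then 1, 3a or 4 holds. So either $U\be_a$ already has at most two nonzero entries, or one of $s$ and $s^{-1}$ has real part $\frac12$.

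\subsection{Vertices in different fibres}

\begin{theorem}\label{thm:cross}
$*$ Let $a\in Y$ and $b\in Z$, where $Y$ and $Z$ are distinct fibres of an admissible configuration. Then $\bmu$ has exactly two nonzero entries if and only if there are $P\in G_Y$, $Q\in G_Z$ and unit complex numbers $\gamma,\delta$ such that $U$ agrees with $\gamma P+\delta Q$ on
\[
W=\operatorname{span}\{\be_x+s\be_y:x\in Y,\ y\in R(x)\}.
\]
In this case, $\bmu=\gamma\be_{Pa}+\delta s\be_{Qb}$.
\end{theorem}

\begin{proof}
The condition is sufficient because $\bu\in W$. Assume \eqref{eq:two}, and recall that $R$ and $R^\top$ have valency at least two.

Suppose $c$ and $d$ lie in the same cell, so that $\alpha=\beta$. By \eqref{eq:ip}, some vertex of $S(a)$ lies in the supports of two of the vectors $\bmu(a,y)$. By Lemma~\ref{lem:basic}(2), so does $c$. Thus $\bmu(a,b')_c=\alpha$ for some $b'\in R(a)\setminus\{b\}$. Likewise, $\bmu(a',b)_c=\alpha$ for some $a'\in R^\top(b)\setminus\{a\}$. All nonzero entries of these two vectors equal $\alpha$, so they are not orthogonal. But $\be_a+s\be_{b'}$ and $\be_{a'}+s\be_b$ are orthogonal, a contradiction.

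Hence, exchanging the roles of $a$ and $b$ if necessary, $S\ne S'$. By Lemma~\ref{lem:basic}(3) and admissibility, we may take $c=Pa$ with $P\in G_Y$ and $|\alpha|=1$. The projection of $W$ onto $\C^Y$ is surjective, and its kernel contains $\be_b-\be_{b'}$ for each $b'\in R(a)$. So $\dim W>|Y|$, and $U$ cannot map $W$ into $\C^Y$. By Lemma~\ref{lem:basic}(1), it follows that $d\notin Y$.

Now $(c,b)$ and $(d,b)$ lie in different classes. Applying Lemma~\ref{lem:basic}(3) at $b$ shows that one of $c$ and $d$ is $Qb$ for some $Q\in G_Z$, and it must be $d$. Take $\gamma=\alpha$ and $\delta=\beta/s$, and apply \eqref{eq:prop} to $U-\gamma P-\delta Q$.
\end{proof}

\subsection{Entanglement in arbitrary graphs}

For changes of entanglement we can dispense with admissibility.

\begin{theorem}\label{thm:ent}
In any coherent configuration, suppose that \eqref{eq:two} holds and $m(r)\ne m(s)$.
\begin{enumerate}
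\item One of $R$ and $R^\top$ has valency one, and the other has valency at most three.
\item If there is only one fibre, then $R$ is a perfect matching, and $U$, $s$ and $\bmu$ have the form given in 3a or 3b of Theorem~\ref{thm:same}. Here $P$ and $Q$ are classes of valency one, and $Q^2=I$.
\end{enumerate}
\end{theorem}

\begin{proof}
By assumption, neither $|\alpha|$ nor $|\beta|$ lies in $\{1,|s|\}$. Suppose $|R(a)|\ge2$. By \eqref{eq:ip}, the supports of the vectors $\bmu(a,y)$ intersect pairwise, but no two of these vectors have the same nonzero entry in the same position. Hence $\alpha\ne\beta$, and each of $c$ and $d$ lies in at most one support other than that of $\bmu$. This gives $|R(a)|\le3$. Also $S=S'$ by Lemma~\ref{lem:basic}(3). If $|R^\top(b)|\ge2$ as well, then the same argument at $b$ puts $c$ and $d$ in one cell, contradicting $\alpha\ne\beta$. By symmetry, 1 follows.

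With one fibre, each class has the same valency as its transpose. So $R$ is a permutation matrix, and the cells of $(a,b)$ are the sets $T(a)$, as in (B). If $S=S'$, then $\alpha=\beta$ and $U(I+sR)=\alpha S$, where $S$ has valency two. Applying this to $\uno$ gives $|1+s|^2=4|\alpha|^2=2(1+|s|^2)$. Then $s=1=r$, a contradiction.

Hence $U(I+sR)=P(\alpha I+\beta Q)$ for classes $P$ and $Q\ne I$ of valency one. Multiplying each side on the left by its conjugate transpose gives
\[
sR+\bar sR^\top=\bar\alpha\beta Q+\alpha\bar\beta Q^\top.
\]
If $R\ne R^\top$, then comparing coefficients gives $|\alpha\beta|=|s|$, a contradiction. So $R=R^\top$, and therefore $Q=Q^\top$. If $Q\ne R$, then $s$ and $\bar\alpha\beta$ are purely imaginary, and we obtain 3b as before. If $Q=R$, then $\operatorname{Re}(\bar\alpha\beta)=\operatorname{Re}s$. Here $s\ne\pm1$, since otherwise $|\alpha|=|\beta|=1$. Thus $I+sR$ is invertible and $U=P(f_0I+f_1R)$, which gives 3a.
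\end{proof}

For example, in any graph the degree of entanglement is preserved if some automorphism fixes $a$ but not $b$, and another fixes $b$ but not $a$. Statement 2 applies to all vertex-transitive graphs. It shows that those of odd order never change the degree of entanglement.

\section{Distance-regular and distance-biregular graphs}\label{sec:drg}

In this section, $X$ is unweighted and $H\in\{A,L\}$. For a distance-regular graph $\Gamma$ of diameter $D$, we use the standard parameters $a_i,b_i,c_i,k_i$ and the distance matrices $A_i$ \cite{BCN89}. Let $E_0,\dots,E_D$ be the projections for its adjacency eigenvalues $\theta_0>\dots>\theta_D$.

We call $\Gamma$ \emph{antipodal of index $q$} if the graph $A_D$ is a disjoint union of copies of $K_q$; this includes $\Gamma=K_q$. When $q=2$, we write $x'$ for the antipode of $x$. The eigenvalue of $A_D$ on $E_j$ has sign $(-1)^j$ \cite[Corollary 4.1.2]{BCN89}, so an antipodal graph satisfies
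\begin{equation}\label{eq:anti}
I+A_D=q\sum_{j\text{ even}}E_j.
\end{equation}
The next lemma collects standard facts in the form we need.

\begin{lemma}\label{lem:drg}
Let $\Gamma$ be distance-regular of valency $k\ge3$, and let $x$ and $y$ be at distance $h$, where $1\le h<D$. Then $k_h\ge k$. If $E_j\be_x=\pm E_j\be_y$, then $\theta_j\in\{k,-k\}$.
\end{lemma}

\begin{proof}
The inequality is in \cite[Proposition 5.1.1]{BCN89}. Call $E_j\be_x$ the image of $x$. The assumed relation holds for all pairs at distance $h$, with the same sign. For $h=1$ this gives $\theta_j=\pm k$.

Let $h\ge2$. All vertices on a sphere of radius $h$ have the same image. Since
\[
3\le a_h+b_h+c_h\le a_h+b_{h-1}+c_{h+1},
\]
such a sphere contains two vertices at distance one or two. If two adjacent vertices have the same image, then $\theta_j=k$. So assume that vertices at distance two have the same image. If $\Gamma$ has no triangles, then $E_jA_1^2\be_x=k^2E_j\be_x$, and $\theta_j=\pm k$. Otherwise, take a geodesic $x_0x_1x_2x_3$ and a common neighbour $w$ of $x_0$ and $x_1$. Then $w$ is at distance two from $x_2$ or from $x_3$. It thus has the same image as $x_0$ or $x_1$, and $\theta_j=k$.
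\end{proof}

A connected bipartite graph with colour classes $Y$ and $Z$ is \emph{distance-biregular} \cite{GS87} if the numbers of neighbours of $w$ closer to and farther from $x$ depend only on the distance $i$ from $x$ to $w$ and on the colour class of $x$. We denote these numbers by $c_i,b_i$ for $x\in Y$, and by $c_i',b_i'$ for $x\in Z$. Let $k$ and $\ell$ be the valencies on $Y$ and $Z$. The graph is distance-regular if $k=\ell$, and it is a star if $\min\{k,\ell\}=1$. We call it \emph{proper} in the remaining cases. Its \emph{halved graphs} $\Gamma_Y$ and $\Gamma_Z$ join the vertices at distance two in $Y$ and in $Z$.

\begin{lemma}\label{lem:dbrg}
Let $X$ be a proper distance-biregular graph.
\begin{enumerate}
\item The distance relations, split according to colour classes, form an admissible configuration with fibres $Y$ and $Z$ whose span contains $A$ and $L$. Each class between $Y$ and $Z$ is a connected bipartite graph.
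\item Each halved graph is distance-regular, is complete or has valency at least three, and is not the $3$-cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_Y$ and $I_Z$ be the projections onto $\C^Y$ and $\C^Z$. The distance matrices of $X$ satisfy $AA_iI_Y=b_{i-1}A_{i-1}I_Y+c_{i+1}A_{i+1}I_Y$, and similarly for $Z$. So the matrices $A_iI_Y$ and $A_iI_Z$ span the algebra generated by $A$, $I_Y$ and $I_Z$. We thus have a coherent configuration whose classes inside fibres are symmetric. As $|Y|,|Z|\ge2$, admissibility follows once we prove the connectivity statement.

Let $h\ge3$ be an odd distance. It suffices to find a sphere of radius $h$ containing two vertices at distance two. Indeed, every edge of one of the halved graphs then lies in such a sphere, and the halved graphs are connected. So it suffices that one of $b_{h-1},b'_{h-1},c_{h+1},c'_{h+1}$ exceeds one.

Suppose $b_{h-1}=b'_{h-1}=1$, so that $c_{h-1}=k-1$ and $c'_{h-1}=\ell-1$. Moving the base vertex one step along a geodesic shows that $c_{i+1}\ge c_i'$ and $c'_{i+1}\ge c_i$. Hence $c_h\in\{\ell-1,\ell\}$ and $c_h'\in\{k-1,k\}$. Counting geodesics of lengths $h$ and $h-2$ from both ends gives $c_{h-1}c_h=c'_{h-1}c'_h$. As $k\ne\ell$, this forces $c_h=\ell-1$ and $c'_h=k-1$. So distance $h+1$ occurs from both colour classes, with $c_{h+1}\ge k-1$ and $c'_{h+1}\ge\ell-1$. One of these is at least two, which proves 1.

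The distance relations of $\Gamma_Y$ are the classes inside $Y$, so $\Gamma_Y$ is distance-regular, and likewise for $\Gamma_Z$. If $\ell\ge3$, then $\Gamma_Y$ contains a triangle, and 2 is clear. If $\ell=2$, then $k\ge3$, and either $X=K_{2,k}$ and $\Gamma_Y=K_2$, or $X$ is the subdivision of the $k$-regular graph $\Gamma_Y$. In the latter case $\Gamma_Z$ is the line graph of $\Gamma_Y$. The line graph of the $3$-cube is not distance-regular, since its vertices at distance two may have one or two common neighbours. This proves 2.
\end{proof}

If $X$ is distance-regular, we use its distance scheme and put $F=V$ and $\Gamma_F=X$. If $X$ is proper distance-biregular, we let $F$ be $Y$ or $Z$. From now on, $D$, $A_i$, $\theta_j$ and $E_j$ refer to $\Gamma_F$, with matrices extended by zero. Define $\omega_0,\dots,\omega_D$ by
\[
E_jUE_j=\omega_jE_j.
\]
As $U$ is unitary, for $|\zeta|=1$ we have $UE_j=\zeta E_j$ if and only if $\omega_j=\zeta$.

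These numbers are explicit. If $X$ is distance-regular, then $\omega_j=e^{\ii\tau\theta_j}$ for $H=A$, and $\omega_j=e^{\ii\tau(\theta_0-\theta_j)}$ for $H=L$. If $X$ is proper distance-biregular and $F=Y$, then $A^2E_j=\sigma_j^2E_j$, where $\sigma_j^2=k+c_2\theta_j$ and $k,c_2$ are parameters of $X$. Restricting $H$ to the span of $\bv$ and $A\bv$, where $E_j\bv=\bv$, gives
\[
\omega_j=\begin{cases}
\cos(\tau\sigma_j),& H=A,\\[2pt]
e^{\ii\tau(k+\ell)/2}\Big(\cos(\tau\rho_j)+\ii\,\dfrac{k-\ell}{2\rho_j}\sin(\tau\rho_j)\Big),& H=L,
\end{cases}
\qquad \rho_j=\sqrt{\sigma_j^2+\tfrac14(k-\ell)^2}.
\]

\subsection{Vertices in the same fibre}

\begin{theorem}\label{thm:drg}
Let $X$ be a distance-regular graph other than a cycle of length at least four, or a proper distance-biregular graph. Let $a,b\in F$ be at distance $h$ in $\Gamma_F$. Perfect $(s,r)$-state transfer occurs from $\bu$ to $\bmu$ at time $\tau$ if and only if $\Gamma_F$ is antipodal of index $q\in\{2,3,4\}$ and one of the following conditions holds for some unit $\gamma\in\C$.
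\begin{enumerate}
\item $h=D$, and there is a unit $z\ne1$ such that $\omega_j=\gamma z$ for even $j$ and $\omega_j=\gamma$ for odd $j$. Moreover, $\bmu=\gamma\big(\bu+\frac1q(z-1)(1+s)\uno_K\big)$, where $K$ is the antipodal class of $a$, and one of the conditions below holds.
\begin{enumerate}
\item $\dagger$ $q=2$, $s\ne\pm1$, $(1-z)s\ne1+z$ and $(1+z)s\ne1-z$.
\item $*$ $q=3$ and $s\in\big\{\frac{2+z}{1-z},\frac{1-z}{2+z}\big\}$.
\item $*$ $q=4$, $s=1$ and $z=-1$.
\end{enumerate}
\item $*$ $h<D$, $q=2$, $\bmu=\gamma(\be_{a'}+s\be_{b'})$, and $\omega_j=(-1)^j\gamma$ for all $j$, with two exemptions. Nothing is required of $\omega_0$ if $s=-1$, and nothing is required of $\omega_D$ if $\Gamma_F$ is bipartite and $s=(-1)^{h+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We go through the conditions of Theorem~\ref{thm:same}, which we call types. By Lemmas~\ref{lem:drg} and~\ref{lem:dbrg}, the only nonidentity class inside $F$ that can have valency less than three is $A_D$. In particular, $G_F\subseteq\{I,A_D\}$. Types 3b and 5 each need two such classes, so they do not occur. For the same reason, the class $S$ in type 3c would have to join $Y$ and $Z$. But then $S^\top S=2(I+R)$ shows that $S^\top$ also has valency two. This gives $|Y|=|Z|$, contrary to $k\ne\ell$.

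\medskip
\noindent\textbf{Case 1.} Let $h=D$. In type 2, and in type 1 with $P=I$, the state $\bu$ is periodic. What remains is type 1 with $P=A_D$, and types 3a, 4 and 6; in the last two, $G_F=\{I\}$. In each of them, $\Gamma_F$ is antipodal of index $q\le4$ and, after renaming $\gamma$,
\[
U=\gamma\Big(I+\frac{z-1}{q}(I+A_D)\Big)\quad\text{on } F
\]
for some unit $z\ne1$. By \eqref{eq:anti}, this is equivalent to the stated values of $\omega_j$. Types 1 and 3a give 1a, where $s=\pm1$ is excluded because $\bu$ is then periodic. Types 4 and 6 give 1b and 1c.

\medskip
\noindent\textbf{Case 2.} Let $h<D$. Then $\kappa\ge3$, so only types 1, 2 and 6 are possible. For $\varepsilon=\pm1$, we have $RE_j=\varepsilon\kappa E_j$ if and only if $E_j\be_a=\varepsilon E_j\be_b$. By Lemma~\ref{lem:drg}, this happens exactly when $j=0$ and $\varepsilon=1$, or when $\Gamma_F$ is bipartite, $j=D$ and $\varepsilon=(-1)^h$. In types 1 and 2, transfer requires $P=A_D=\sum_j(-1)^jE_j$. Taking $\varepsilon=-s$ in type 2, we see that these two types together are equivalent to condition 2.

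In type 6 we have $k_h=3$, so $\Gamma_F$ is cubic. As $\Gamma_F\ne K_4$, the graph $R$ is disconnected. By the previous paragraph, $R$ has exactly two components and $\Gamma_F$ is bipartite. So $\Gamma_F$ has eight vertices and is the $3$-cube, and $X=\Gamma_F$ by Lemma~\ref{lem:dbrg}. The equation $U=\frac\gamma2P(A_2-I)$ now gives $\omega_0=-\omega_2$ and $\omega_1=\pm\omega_2$. But the eigenvalues are $3,1,-1,-3$, so $\omega_0/\omega_2=(\omega_1/\omega_2)^2$. Hence type 6 does not occur.
\end{proof}

The case $D=1$ covers $K_n$, as well as pairs on one side of $K_{m,n}$ for distinct $m,n\ge2$. For strongly regular graphs other than $C_4$, taking $s=r$ real gives the families found in \cite{MP25}.

\subsection{Vertices in different colour classes}

Here we write $\omega_j$ for the numbers attached to $Y$, and $\omega_j'$ for those attached to $Z$.

\begin{theorem}\label{thm:dbrg}
$*$ Let $X$ be a proper distance-biregular graph, with $a\in Y$ and $b\in Z$. Perfect $(s,r)$-state transfer occurs from $\bu$ at time $\tau$ if and only if there are unit complex numbers $\gamma,\delta$ and signs $\varepsilon,\eta\in\{\pm1\}$, not both $+1$, such that all of the following hold.
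\begin{enumerate}
\item $\Gamma_Y$ is antipodal of index two if $\varepsilon=-1$, and $\Gamma_Z$ is antipodal of index two if $\eta=-1$.
\item $\omega_j=\varepsilon^j\gamma$ and $\omega'_j=\eta^j\delta$ for all $j\ge1$.
\item $U\big(\frac{1}{|Y|}\uno_Y+\frac{s}{|Z|}\uno_Z\big)=\frac{\gamma}{|Y|}\uno_Y+\frac{\delta s}{|Z|}\uno_Z$.
\end{enumerate}
In this case $\bmu=\gamma\be_c+\delta s\be_d$, where $c$ is $a$ or $a'$ according as $\varepsilon$ is $1$ or $-1$, and $d$ is $b$ or $b'$ according as $\eta$ is $1$ or $-1$.
\end{theorem}

\begin{proof}
Since $R$ is connected, the space $W$ in Theorem~\ref{thm:cross} is $\{\bv:s\uno_Y^\top\bv=\uno_Z^\top\bv\}$. It is spanned by $\frac{1}{|Y|}\uno_Y+\frac{s}{|Z|}\uno_Z$ and the vectors orthogonal to both $\uno_Y$ and $\uno_Z$. Each of $P$ and $Q$ is the identity or an antipodal map. By \eqref{eq:anti}, Theorem~\ref{thm:cross} therefore says that $\bmu$ has two nonzero entries exactly when 1--3 hold for some choice of signs. If a sign is $-1$, then $\bu$ and $\bmu$ have different supports. It remains to show that $\varepsilon=\eta=1$ forces $\gamma=\delta$, so that $\bu$ is periodic.

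Suppose $X$ is not complete bipartite. Then there is $\bv\in\C^Y$ orthogonal to $\uno$ with $A\bv\ne\zero$. The vector $A\bv\in\C^Z$ is also orthogonal to $\uno$, so $U\bv=\gamma\bv$ and $UA\bv=\delta A\bv$. Since $H\bv$ is $A\bv$ or $k\bv-A\bv$, and $U$ commutes with $H$, we get $\gamma=\delta$.

Now let $X=K_{m,n}$ with $|Y|=m$. For $H=A$, condition 2 gives $\gamma=\delta=1$. For $H=L$, we have $\omega_1=e^{\ii n\tau}$ and $\omega_1'=e^{\ii m\tau}$. Taking inner products with the eigenvectors $\uno$ and $n\uno_Y-m\uno_Z$ shows that condition 3 is equivalent to
\begin{equation}\label{eq:kmn}
1+s=\gamma+\delta s,\qquad e^{\ii(m+n)\tau}(n-ms)=\gamma n-\delta ms.
\end{equation}
When $\varepsilon=\eta=1$ we have $e^{\ii(m+n)\tau}=\gamma\delta$. Eliminating $s$ gives $n|1-\delta|^2+m|1-\gamma|^2=0$, so again $\gamma=\delta=1$.
\end{proof}

\begin{cor}\label{cor:fr}
Let $X$ be as in Theorem~\ref{thm:drg}.
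\begin{enumerate}
\item If no $\Gamma_F$ is antipodal of index at most four, then $X$ has no perfect $(s,r)$-state transfer.
\item Some perfect $(s,r)$-state transfer at time $\tau$ changes the degree of entanglement if and only if $U\be_a=f_0\be_a+f_1\be_b$ for some $a\ne b$ and $f_0f_1\ne0$. That is, $X$ has fractional revival at time $\tau$ that is neither periodicity nor vertex PST.
\end{enumerate}
\end{cor}

\begin{proof}
Statement 1 follows from Theorems~\ref{thm:drg} and~\ref{thm:dbrg}. By the same theorems, the degree of entanglement can change only in Theorem~\ref{thm:drg} 1a with $z\ne-1$, which gives the stated revival. Conversely, $U$ is symmetric and unitary, so the revival implies $U(\bar f_0\be_a+\bar f_1\be_b)=\be_a$. Hence $U$ preserves $\C^{\{a,b\}}$. As $s\to0$ we have $m(s)\to0$, while $m(r)\to m(f_1/f_0)>0$.
\end{proof}

\subsection{Cycles}

Theorem~\ref{thm:same} applies directly to the cycles, including $C_4=K_{2,2}$. For real $s=r$, transfer occurs exactly in $C_4$, $C_6$ and $C_8$ \cite{KMA24}. Beyond the triangle, arbitrary coefficients give no further cycles.

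\begin{cor}
The cycle $C_n$ admits perfect $(s,r)$-state transfer if and only if $n\in\{3,4,6,8\}$.
\end{cor}

\begin{proof}
Existence follows from Theorem~\ref{thm:drg} 1b for $n=3$, and from \cite{KMA24} for $n=4,6,8$. Suppose transfer occurs for some other $n$. Let $\theta_j=2\cos(2\pi j/n)$, with phases $\omega_j$ as above. If $\omega_i^2=\omega_j^2$, then $\theta_i-\theta_j\in\frac\pi\tau\Z$, so all such differences are commensurable. Types 3b and 6 of Theorem~\ref{thm:same} do not occur in the scheme of a cycle.

In type 3c we have $S=A_{n/4}$ and $\omega_{2j}=(-1)^j\gamma$. As $\theta_0=2$ and $\theta_{n/2}=-2$, the number $\theta_2$ is rational, so $n=12$. Then $e^{\ii\tau}=e^{2\ii\tau}=-1$, which is impossible.

In type 2, $R=A_h$ with $h\ne n/2$, since $\bu$ is not periodic. So $\omega_j=\pm\gamma$ unless $\cos(2\pi jh/n)=-s$. In this type, and in types 1, 3a, 4 and 5, the value $\omega_j^2$ is the same for all $j$ coprime to $n$. Hence each Galois automorphism permutes the conjugates of $\theta_1$ by an affine map of the real line, which must preserve or reverse their order. So $\theta_1$ has degree at most two, and $n\in\{5,10,12\}$.

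For $n=5$, only types 1 and 2 with $P=I$ are available, and $\bu$ is periodic. In each remaining case, the table gives two pairs $(i,j)$ with $\omega_i^2=\omega_j^2$ whose differences $\theta_i-\theta_j$ are incommensurable.
\[
\begin{array}{c|l|l}
n&\text{types}&\text{pairs}\\\hline
10&\text{1, 2}&(1,3),\ (1,2)\\
10&\text{3a}&(1,3),\ (1,5)\\
12&\text{1, 4, and 2 with $s=-1$}&(1,5),\ (1,2)\\
12&\text{2 with $s=1$}&(1,5),\ (0,1)\\
12&\text{3a, 5}&(1,5),\ (0,4)
\end{array}
\]
This contradiction completes the proof.
\end{proof}

\section{New families}\label{sec:ex}

The first two examples answer the request in \cite{KMP26} for transfer in which $\operatorname{Re}s$ and $\operatorname{Im}s$ are both nonzero.

\begin{ex}\label{ex:multi}
$*$ Let $X$ be the complete multipartite graph with $m\ge3$ parts of size three, and let $H=A$. It is antipodal of index three, with eigenvalues $3m-3$, $0$ and $-3$. At $\tau=\frac{2\pi}{3m}$, Theorem~\ref{thm:drg} 1b applies with $\gamma=1$ and $z=e^{-2\pi\ii/m}$. For each part $\{a,b,c\}$ we get
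\[
U(\be_a+s\be_b)=-(\be_c+\bar s\be_b),\qquad s=\frac12-\frac{3\ii}{2}\cot\frac{\pi}{m}.
\]
With real $s=r$, these graphs have transfer only for even $m$, and the minimum time is $\frac\pi3$ \cite{MP25}. Complex coefficients thus give transfer for every $m$, at a time that tends to zero.
\end{ex}

\begin{ex}\label{ex:k2n}
$*$ Let $X=K_{2,n}$ with $n\ge3$, $Y=\{a,a'\}$ and $b\in Z$, and let $H=L$. In Theorem~\ref{thm:dbrg} we must take $\varepsilon=-1$ and $\eta=1$, so $\gamma=-e^{\ii n\tau}$ and $\delta=e^{2\ii\tau}$. Equations \eqref{eq:kmn} become
\[
s(1-\delta)=\gamma-1,\qquad 2s\delta(1+\gamma)=n\gamma(1+\delta).
\]
The solutions with $\sin2\tau=0$ have $s=\frac n2$ or $s=-1$, and appear as 2e and 2f in \cite[Theorem 3.4]{KMP26}. If $\sin2\tau\ne0$, then the equations are equivalent to
\[
2\sin n\tau=n\sin2\tau,\qquad s=-\frac{1+e^{\ii n\tau}}{1-e^{2\ii\tau}}=-\ii\,\frac{\cos(n\tau/2)}{\sin\tau}\,e^{\ii(n-2)\tau/2}.
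\]
In that case $s\ne0$ and $\bmu=-e^{\ii n\tau}\be_{a'}+se^{2\ii\tau}\be_b$.

Such times exist for every odd $n$. Indeed, $2\sin n\tau-n\sin2\tau$ is negative at $\frac\pi4$, positive at $\frac{3\pi}4$, and nonzero at $\frac\pi2$. The resulting $s$ is neither real nor purely imaginary. Otherwise $(n-2)\tau\in\pi\Z$, so $\sin n\tau=\pm\sin2\tau$, which forces $\sin2\tau=0$. For $n=3$ we may take
\[
\tau=\arccos\Big(-\frac14\Big),\qquad s=-\frac34+\frac{3\sqrt{15}}{20}\,\ii.
\]
These solutions are missing from \cite[Theorem 3.4]{KMP26}. The proof there reduces this case to the equation $(e^{2\ii\tau}+1)(e^{\ii n\tau}+1)=0$, which they do not satisfy.
\end{ex}

\begin{ex}
$*$ A Hadamard graph of order $n\ge4$ is bipartite and antipodal of index two, with eigenvalues $n,\sqrt n,0,-\sqrt n,-n$. Let $H=A$, $h=2$ and $s=-1$, so that both exemptions in Theorem~\ref{thm:drg} 2 apply. At $\tau=\pi/\sqrt n$ we get $U(\be_a-\be_b)=\be_{a'}-\be_{b'}$. This holds for every Hadamard graph, whereas vertex PST requires $n$ to be a square \cite{CGGV15}.
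\end{ex}

\begin{ex}
$*$ Let $X$ be the incidence graph of a Hadamard $3$-design, with $4m$ points forming $Y$ and $8m-2$ blocks forming $Z$, and let $H=A$. Then $X$ is proper distance-biregular with $k=4m-1$ and $\ell=2m$. The graph $\Gamma_Y$ is complete, and $\Gamma_Z$ is antipodal of diameter two, the antipode of a block being its complement. We have $\sigma_1^2=2m$ on both sides, and $\sigma_2=0$ on $Z$.

At $\tau=\pi/\sqrt{2m}$, conditions 1 and 2 of Theorem~\ref{thm:dbrg} hold with $\varepsilon=\delta=1$ and $\eta=\gamma=-1$. On the normalized vectors $\uno_Y$ and $\uno_Z$, the matrix $U$ acts as $\left[\begin{smallmatrix}\cos\vartheta&\ii\sin\vartheta\\ \ii\sin\vartheta&\cos\vartheta\end{smallmatrix}\right]$, where $\vartheta=\pi\sqrt{4m-1}$. Solving condition 3 gives
\[
U(\be_a+s\be_b)=-\be_a+s\be_{b'},\qquad s=\ii\sqrt{\frac{4m-1}{2m}}\,\cot\frac{\vartheta}{2},
\]
for every point $a$ and every block $b$. Here $s$ is finite and nonzero because $4m-1$ is not a square.
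\end{ex}

\begin{ex}
$\dagger$ Condition 3b of Theorem~\ref{thm:same} can increase entanglement in an unweighted graph. On the group $\Z_8^2\times\Z_2^2$, let $Q$ and $R$ be the translations by the two generators of $\Z_2^2$, and let $B=A(K_8\square K_8)\otimes I_4$. Consider the Cayley graph with $H=A=R+B(I+Q)$. The eigenvalues of $B$ are $14$, $6$ and $-2$, so
\[
U(\pi/8)=e^{-\ii\pi/4}\,e^{-\ii\pi Q/4}\,e^{\ii\pi R/8}.
\]
The state $\be_a-\ii\tan(\pi/8)\be_{Ra}$ is thus carried to a multiple of $\be_a-\ii\be_{Qa}$, which is maximally entangled on a different pair of vertices.
\end{ex}

\section{Conclusion and future work}\label{sec:concl}

We have determined all perfect $(s,r)$-state transfers in admissible coherent configurations. In these configurations, and in all vertex-transitive graphs, the degree of entanglement changes only through conditions 3a and 3b of Theorem~\ref{thm:same}. Up to a permutation, these are a fractional revival and a product of two fractional revivals. Apart from stars and cycles, a distance-regular or distance-biregular graph can have transfer only if it, or one of its halved graphs, is antipodal of index at most four.

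The classification does not cover configurations with a class of valency one between two fibres. These arise for stars and cones, where \cite{KMP26} gives transfers of other shapes. It also does not cover nonsymmetric classes inside a fibre, so the transfers that preserve entanglement in a general vertex-transitive graph remain to be described. Finally, we do not know whether valency three can occur in Theorem~\ref{thm:ent}(1).

\begin{thebibliography}{CGGV15}

\bibitem[Bos03]{Bos03} S.~Bose, Quantum communication through an unmodulated spin chain, \emph{Phys. Rev. Lett.} 91 (2003), 207901.

\bibitem[BCN89]{BCN89} A.~E. Brouwer, A.~M. Cohen and A.~Neumaier, \emph{Distance-Regular Graphs}, Springer, 1989.

\bibitem[CW22]{CW22} X.~Cao and J.~Wan, Perfect edge state transfer on abelian Cayley graphs, \emph{Linear Algebra Appl.} 653 (2022).

\bibitem[CCT+20]{CCT20} A.~Chan, G.~Coutinho, C.~Tamon, L.~Vinet and H.~Zhan, Fractional revival and association schemes, \emph{Discrete Math.} 343 (2020); arXiv:1907.04729.

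\bibitem[CG20]{CG20} Q.~Chen and C.~Godsil, Pair state transfer, \emph{Quantum Inf. Process.} 19 (2020); arXiv:1906.01591.

\bibitem[CDEL04]{CDEL04} M.~Christandl, N.~Datta, A.~Ekert and A.~J. Landahl, Perfect state transfer in quantum spin networks, \emph{Phys. Rev. Lett.} 92 (2004), 187902.

\bibitem[CGGV15]{CGGV15} G.~Coutinho, C.~Godsil, K.~Guo and F.~Vanhove, Perfect state transfer on distance-regular graphs and association schemes, \emph{Linear Algebra Appl.} 478 (2015), 108--130.

\bibitem[God11]{God11} C.~Godsil, Periodic graphs, \emph{Electron. J. Combin.} 18 (2011); arXiv:0806.2074.

\bibitem[God12]{God12} C.~Godsil, When can perfect state transfer occur?, \emph{Electron. J. Linear Algebra} 23 (2012); arXiv:1011.0231.

\bibitem[GKM25]{GKM25} C.~Godsil, S.~Kirkland and H.~Monterde, Perfect state transfer between real pure states, arXiv:2502.08103.

\bibitem[GS87]{GS87} C.~Godsil and J.~Shawe-Taylor, Distance-regularised graphs are distance-regular or distance-biregular, \emph{J. Combin. Theory Ser. B} 43 (1987), 14--24.

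\bibitem[KMA+24]{KMA24} S.~Kim, H.~Monterde, B.~Ahmadi, A.~Chan, S.~Kirkland and S.~Plosker, A generalization of quantum pair state transfer, arXiv:2404.16654.

\bibitem[KMP26]{KMP26} S.~Kirkland, H.~Monterde and S.~Plosker, Perfect $(s,r)$-state transfer, arXiv:2609.10713, September 2026.

\bibitem[MP25]{MP25} H.~Monterde and H.~Pal, More graphs with pair state transfer, arXiv:2505.07982.

\bibitem[Whi32]{Whi32} H.~Whitney, Congruent graphs and the connectivity of graphs, \emph{Amer. J. Math.} 54 (1932), 150--168.

\end{thebibliography}
\end{document}
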